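\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H_{d-1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A De Giorgi--Nash theorem for dynamical conditions]{A De Giorgi--Nash theorem for parabolic equations with dynamical conditions on rough and moving interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
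\keywords{H\"older estimate, dynamical boundary condition, moving interface, measurable coefficients, singular heat capacity, quasilinear parabolic system}
\subjclass[2020]{35B65, 35K20, 35K59, 35R05}

\begin{abstract}
We prove H\"older estimates for parabolic equations whose heat capacity is partly or wholly concentrated on boundaries and interfaces, with a conductivity that is only measurable in time and space. The capacity may be any finite sum of measures which are doubling on their supports and have lower dimension greater than $d-2$. For a single doubling measure this condition on the dimension is also necessary. We deduce H\"older continuity for problems with dynamical conditions on rough, moving interfaces, and global well-posedness of the corresponding quasilinear systems. An example shows that an upper density bound on the interface is not enough, even for a continuous conductivity.
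\end{abstract}

\maketitle

\section{Introduction}

We study the continuity of solutions of
\begin{alignat}{2}
\varepsilon\partial_tu-\nabla\cdot\mu\nabla u&=\varepsilon f&\qquad&\text{in }\Omega\setminus\Sigma_t,\label{e-first}\\
u&=0&&\text{on }D=\partial\Omega\setminus\Gamma,\\
\varepsilon\partial_tu+\nu\cdot\mu\nabla u&=\varepsilon f&&\text{on }\Gamma,\\
\varepsilon\dot u+[\nu_\Sigma\cdot\mu\nabla u]&=\varepsilon f&&\text{on }\Sigma_t,\\
u(0)&=u_0,\label{e-last}
\end{alignat}
for $t\in J=(0,T)$, and the solvability of quasilinear systems of the same form. The bounded domain $\Omega\subset\R^d$ has Lipschitz charts only around $\overline\Gamma$. The interface $\Sigma_t\subset\Omega$ is a $(d-1)$-set which may move with bounded speed, $\dot u$ is the derivative along its motion, and the bracket is the jump of the flux. The capacity $\varepsilon$ lies between two positive constants. The real matrix $\mu=\mu(t,x)$ is bounded, measurable and elliptic, and need not be symmetric.

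For a fixed interface and $\mu=\mu(x)$, ter Elst, Meyries and Rehberg \cite{EMR} proved maximal parabolic regularity for this problem. They solved its quasilinear version locally in time when the conductivity is a product $\mu(x)\mathfrak a(u)$, so that the Kirchhoff transform applies. Their criterion for global existence concerns semilinear equations, and they name moving interfaces and vanishing capacities as lying outside their framework \cite[Remarks~5.5 and~5.6]{EMR}. For smooth data see \cite{Esc}, \cite{Gui}. A general conductivity $\mu(x,u)$ and a moving interface both lead to linear equations with rough dependence on time. Under static boundary conditions such equations are controlled by the theorem of De Giorgi and Nash \cite{DG}, \cite{Nas}, \cite{Mos}, \cite{LSU}, on which the nonsmooth quasilinear theories in \cite{GR}, \cite{MR} and \cite{HMN} rest. Our purpose is to prove that theorem for dynamical conditions.

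If the interface is fixed, the homogeneous problem can be written as
\begin{equation}\label{e-model}
m\,\partial_tu=\nabla\cdot\mu(t,x)\nabla u,
\end{equation}
where $m$ is the measure $\varepsilon\,(dx+\cH|_{\Gamma\cup\Sigma})$. A ball $B(x,r)$ relaxes in time
\[
\Psi(x,r)=r^{2-d}\,m(B(x,r)),
\]
which is of order $r^2$ in the volume and of order $r$ on the interface. When one magnifies a point of the interface, the capacity of the volume tends to zero. The equation becomes elliptic there, and the energy inequality loses the control in time on which the classical iterations depend.

The main result, Theorem~\ref{t-main}, states that bounded local solutions of \eqref{e-model} in $B(x,r)$ nevertheless satisfy
\begin{equation}\label{e-intro}
\osc_{B(x,s)}u(t)\le C\Big(\frac sr\Big)^\eta\osc u
\end{equation}
after a waiting time $\Psi(x,r)$. Here $m$ is any finite sum of measures which are doubling on their supports and have lower dimension greater than $d-2$ (Definition~\ref{d-adm}). The supports may be fractal and may intersect. The constants do not depend on the relative sizes of the summands, and $m$ may vanish on open sets. It follows that solutions of \eqref{e-first}--\eqref{e-last} are H\"older continuous up to the boundary if $D$ is a $(d-1)$-set (Theorem~\ref{t-global} and Corollary~\ref{c-move}). Systems with conductivities $\mu_i(t,x,u_1,\dots,u_N)$ then have unique solutions, in every dimension, for as long as these stay bounded (Theorem~\ref{t-quasi}).

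The condition on the dimension is necessary for \eqref{e-intro} (Proposition~\ref{p-nec}). Without it even qualitative H\"older continuity can fail. For $d\ge3$ we construct an interface with $\cH(\Sigma\cap B(x,r))\le Cr^{d-1}$ and a continuous $\mu(t,x)$, as close to the identity as we wish, for which a solution is not H\"older continuous (Theorem~\ref{t-counter}). This does not happen if $\mu$ is independent of time.

We compare these results with earlier ones. For autonomous equations, H\"older continuity can be transferred from the elliptic problem by semigroup theory; see \cite{DER} and, for dynamical conditions, \cite{BER}. Autonomous symmetric boundary processes are studied in \cite{KM} and \cite{CC}, with harmonic measure as capacity. Equations with a weight in front of $\partial_t$ are treated in \cite{CS}, \cite{GW} and \cite{Par}, and doubling measures of full support fall within the scope of \cite{BM} and \cite{Lie}. The measure $dx+\cH|_\Sigma$ is neither a weight nor doubling. Closest to our work are Caffarelli and Vasseur \cite{CV} and Athanasopoulos and Caffarelli \cite{AC}, who treat a capacity on the boundary with the Laplacian in the volume. From them we take the idea of running De Giorgi's iteration in shrinking layers around the interface. Their comparison arguments use that a set of small surface measure has little influence on the volume, and this fails for measurable $\mu$, since elliptic measure can be singular. As far as we know, \eqref{e-intro} is new already for a half space with $m=dx+\cH$.

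Our iteration compares the solution with a barrier which solves the equation off the support of the heaviest summand of $m$. That equation involves one measure fewer, so the barrier is H\"older continuous at the support by induction. We have no usable control of its flux. In a layer of width $\delta$ we therefore replace it by a smoothed minimum with a Lipschitz function (Lemma~\ref{l-mod}). The cost is a linear term in De Giorgi's recursion, whose coefficient tends to zero with $\delta$.

Section~\ref{s-cap} introduces the measures and the notion of solution, and Section~\ref{s-local} proves the main result. Sections~\ref{s-lin} and~\ref{s-quasi} deal with the linear and the quasilinear boundary value problem. Section~\ref{s-sharp} shows that the hypotheses are needed, and Section~\ref{s-rem} describes special cases and limitations.

\section{Equations with a singular capacity}\label{s-cap}

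\subsection{Notation}
Throughout, $d\ge2$ and all functions are real valued. We write $B_r=B(0,r)$, $\cH$ for the $(d-1)$-dimensional Hausdorff measure, $\phi_B$ for the Lebesgue mean of $\phi$ over $B$, and $\osc$ for the essential oscillation. A Borel set $S$ is a \emph{$(d-1)$-set} if $\cH(S\cap B(x,r))$ is comparable with $r^{d-1}$ for $x\in S$ and $r\le1$; see \cite{JW}. The empty set is allowed.

Sobolev functions are identified with their quasicontinuous representatives, and `vanishes on a set' means quasi everywhere. Thus $W_0^{1,2}(O)$ consists of the functions in $W^{1,2}(\R^d)$ which vanish off $O$ \cite[Theorem~9.1.3]{AH}. We fix a number $\Lambda\ge d$. In Sections~\ref{s-cap} and~\ref{s-local} the positive constants $c,C$ depend only on $d$, $\Lambda$ and the number $n$ in Assumption~\ref{a-local}.

\subsection{Admissible measures}

\begin{definition}\label{d-adm}
A Radon measure $\sigma$ on an open set $U\subset\R^d$ is \emph{admissible} if
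\begin{equation}\label{e-adm}
\Lambda^{-1}\Big(\frac sr\Big)^{\Lambda}\le\frac{\sigma(B(y,s))}{\sigma(B(y,r))}\le\Lambda\Big(\frac sr\Big)^{d-2+1/\Lambda}
\end{equation}
whenever $y\in\supp\sigma$, $0<s\le r$ and $B(y,r)\subset U$. A subset of $U$ is \emph{thick} if it is a finite, possibly empty, union of supports of admissible measures.
\end{definition}

The first inequality is the doubling property. The second is what we mean by lower dimension greater than $d-2$. Both are invariant under dilations and under multiplication of $\sigma$ by a constant. Lebesgue measure is admissible, and so is its restriction to the exterior of a ball. On bounded $U$ and for suitable $\Lambda$, so is every Ahlfors regular measure of dimension greater than $d-2$, in particular the restriction of $\cH$ to a $(d-1)$-set.

\begin{lemma}\label{l-ineq}
There is a $q=q(d,\Lambda)>2$ such that the following holds. Let $\sigma$ be admissible, $B=B(x,r)$, $B(x,2r)\subset U$ and $\phi\in W^{1,2}(B)$.
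\begin{enumerate}
\item[(i)] $\sigma(B(x,s))\le C(s/r)^{d-2+1/\Lambda}\sigma(B)$ for all $s\le r$.
\item[(ii)] $\|\phi-\phi_B\|_{L^q(B,\sigma)}\le C\sigma(B(x,2r))^{1/q}\,r^{1-d/2}\|\nabla\phi\|_{L^2(B)}$.
\item[(iii)] If $x\in\supp\sigma$, then
$\displaystyle\int_B\phi^2\,dx\le\frac{Cr^d}{\sigma(B)}\int_B\phi^2\,d\sigma+Cr^2\int_B|\nabla\phi|^2\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
`(i)'. We may assume that $s\le r/4$ and that $B(x,s)$ contains a point $y\in\supp\sigma$. Apply \eqref{e-adm} to $B(y,2s)\subset B(y,r/2)$.

`(ii)'. Normalize $r=1$ and $\sigma(B(x,2))=1$. Then $\sigma|_B$ gives mass at most $Cs^{d-2+1/\Lambda}$ to every ball of radius $s$. For such a measure and $1<p<2$, Adams' theorem \cite[Theorem~7.2.2]{AH} bounds the $L^q$-norm by the $W^{1,p}(\R^d)$-norm, where $q=p(d-2+1/\Lambda)/(d-p)$, provided $q>p$. If $p$ is close to $2$, then $q>2$. Apply this to an extension of $\phi-\phi_B$ and use Poincar\'e's inequality.

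`(iii)'. By (ii) and doubling, $\phi_B^2\le2\sigma(B)^{-1}\int_B\phi^2\,d\sigma+Cr^{2-d}\int_B|\nabla\phi|^2$. Use Poincar\'e's inequality once more.
\end{proof}

\subsection{Weak solutions}
In order to include moving interfaces, we let the capacity be transported by a bounded flux $b$. For a fixed interface one has $b=0$ and $\varepsilon=\varepsilon(x)$.

\begin{assu}\label{a-local}
The set $D\subset U$ is thick, and $m=\sigma_1+\dots+\sigma_n$, where $n\ge0$ and the $\sigma_i$ are admissible, with supports $Z_i$. The functions $\mu$, $\varepsilon$, $b$ on $\R\times U$ are bounded and Borel measurable, and
\begin{equation}\label{e-ell}
|\mu|\le\Lambda,\qquad\mu\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2\quad(\xi\in\R^d),\qquad\Lambda^{-1}\le\varepsilon\le\Lambda.
\end{equation}
For all $\phi\in C_c^\infty(U\setminus D)$ and $t_1<t_2$ the measures $m_t=\varepsilon(t,\cdot)\,m$ satisfy
\begin{equation}\label{e-cont}
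\int\phi\,dm_{t_2}-\int\phi\,dm_{t_1}=\int_{t_1}^{t_2}\!\!\int b\cdot\nabla\phi\,dx\,dt.
\end{equation}
\end{assu}

Let $I$ be a bounded interval, $B\Subset U$ a ball, $O\subset B\setminus D$ open and $V=W_0^{1,2}(O)$.

\begin{definition}
Let $f\in L^1(I;L^2(m))$. A function $u\in L^2(I;W^{1,2}(B))$ is a \emph{solution} in $I\times O$ if, for every $\phi\in V$,
\begin{equation}\label{e-weak}
\frac d{dt}\int u\phi\,dm_t+\int(\mu\nabla u-ub)\cdot\nabla\phi\,dx=\int f\phi\,dm_t
\end{equation}
in the sense of distributions on $I$. If $f$ is not mentioned, then $f=0$.
\end{definition}

By Lemma~\ref{l-ineq}(ii) and density, \eqref{e-cont} extends to
\begin{equation}\label{e-transport}
\frac d{dt}\int v\phi\,dm_t=\int\partial_t(v\phi)\,dm_t+\int b\cdot\nabla(v\phi)\,dx
\end{equation}
for $v\in L^2(I;W^{1,2}(B))$ and $\phi\in L^2(I;V)$ with time derivatives in $L^2(I;L^2(m))$. For such $v$ we put, at each time,
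\[
\cP(v,\phi)=\int\phi\,\partial_tv\,dm_t+\int\big(\phi\,b\cdot\nabla v+\mu\nabla v\cdot\nabla\phi\big)\,dx.
\]
For fixed $\phi\in V$ this is the left side of \eqref{e-weak}, and \eqref{e-transport} gives
\begin{equation}\label{e-energy}
\cP(\phi,\phi)=\frac12\frac d{dt}\int\phi^2\,dm_t+\int\mu\nabla\phi\cdot\nabla\phi\,dx.
\end{equation}

\begin{lemma}\label{l-moll}
Let $u$ be a solution with right side $f$, and let $u_\kappa$ be its mollification in time. Then $\cP(u_\kappa,\phi)=\int f\phi\,dm_t+\langle R_\kappa,\phi\rangle$ for all $\phi\in V$, where $R_\kappa\to0$ in $L^2_{\rm loc}(I;V^*)+L^1_{\rm loc}(I;L^2(m))$ as $\kappa\downarrow0$.
\end{lemma}

\begin{proof}
Define $M(t)\colon W^{1,2}(B)\to V^*$ by $\langle M(t)v,\phi\rangle=\int v\phi\,dm_t$. By \eqref{e-transport}, $M$ is Lipschitz in operator norm. Hence the commutators $u\mapsto(Mu_\kappa)'-((Mu)')_\kappa$ are uniformly bounded from $L^2(I;W^{1,2}(B))$ into $L^2_{\rm loc}(I;V^*)$. They tend to zero if $u$ is smooth in time, and therefore for all $u$. Now \eqref{e-weak} shows that $(Mu_\kappa)'\to(Mu)'$ in the stated space. The remaining terms converge because $u_\kappa\to u$ in $L^2_{\rm loc}(I;W^{1,2}(B))$.
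\end{proof}

As usual, we shall compute as if solutions were differentiable in time. Each such computation is to be carried out for the mollified solutions. Our test functions are Lipschitz functions of $t$, $x$ and the solutions, and are bounded in $L^2(V)\cap L^\infty(L^2(m))$, so the terms $R_\kappa$ disappear in the limit.

If $m$ dominates a multiple of Lebesgue measure, the standard variational theory follows; compare \cite[Section~III.3]{Sho}. Galerkin's method and \eqref{e-energy} solve the initial value problem in $L^2(I;V)$, also with an additional right side in $L^2(I;V^*)$. The commutator argument, after even reflection at the ends of $I$, shows that the solution lies in $C(\overline I;L^2(m))$ and is unique. Testing with truncations gives the maximum principle.

\section{The local H\"older estimate}\label{s-local}

We adopt Assumption~\ref{a-local} and put $\Psi(x,r)=r^{2-d}m(B(x,r))$.

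\begin{theorem}\label{t-main}
There are $\eta\in(0,1)$ and $C>0$, depending only on $d$, $\Lambda$ and $n$, with the following property. Let $B(x_0,2r)\subset U$ and $r\|b\|_\infty\le1$. Let $u\in L^2(t_1,t_2;W^{1,2}(B(x_0,r)))$ be a bounded solution in $(t_1,t_2)\times(B(x_0,r)\setminus D)$ which vanishes on $D$. Then
\begin{equation}\label{e-main}
\osc_{B(x_0,s)}u(t)\le C\Big(\frac sr\Big)^\eta\osc_{(t_1,t_2)\times B(x_0,r)}u
\end{equation}
for all $s\le r$ and almost every $t\in(t_1+\Psi(x_0,r),t_2)$.
\end{theorem}

The proof is by induction on $n$. The substitution $(t,x)\mapsto(t_0+\tau t,x_0+\varrho x)$ replaces $m$ by its dilate divided by $\tau\varrho^{d-2}$, and $b$ by $\varrho b$. It preserves Assumption~\ref{a-local}. After relabelling the measures, a ball with $\Psi(x_0,r)>0$ can thus be brought into the position
\begin{equation}\label{e-norm}
x_0=0,\quad r=4,\quad B_8\subset U,\quad\Psi(0,4)=1,\quad\sigma_1(B_4)\ge m(B_4)/n,\quad\|b\|_\infty\le1.
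\end{equation}
In the next two subsections we suppose that
\begin{equation}\label{e-IH}
Z_1=U,\quad\text{or Theorem~\ref{t-main} is valid for $n-1$ measures.}
\end{equation}

\subsection{The barrier}
Assume \eqref{e-norm} and put
\[
K=Z_1\cup D\cup(\R^d\setminus B_1),\quad L_\delta=\{x\in B_1:\dist(x,K)<\delta\},\quad\ell(x)=\min\{2|x|,2\}.
\]
For $\delta\le1$ and $\phi\in W_0^{1,2}(B_1\setminus D)$ one has
\begin{equation}\label{e-layer}
\int_{L_\delta}\phi^2\,dx\le C\delta^2\int|\nabla\phi|^2\,dx+C\delta^{-\Lambda}\int\phi^2\,dm.
\end{equation}
To see this, cover $L_\delta$ by balls $B(y,2\delta)$ of bounded overlap with $y\in K\cap B_2$, and apply Lemma~\ref{l-ineq}(iii) to each of them. If $y\in Z_1$, then $B_4\subset B(y,6)\subset U$, so that $\sigma_1(B(y,2\delta))\ge c\delta^\Lambda$. Otherwise $y$ lies in the support of an admissible measure on which $\phi$ vanishes.

\begin{lemma}\label{l-barrier}
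There is a solution $\psi$ in $(-1,1)\times(\R^d\setminus K)$, equal to $\ell$ on $K$, such that
\begin{equation}\label{e-barrier}
0\le\psi\le2,\qquad|\psi(t,x)-\ell(x)|\le C_1\dist(x,K)^\alpha.
\end{equation}
Here $C_1\ge1$ and $\alpha\in(0,1)$ depend only on $d$, $\Lambda$ and $n$.
\end{lemma}

\begin{proof}
If $Z_1=U$, then $K=\R^d$ and we take $\psi=\ell$. Otherwise use Lemma~\ref{l-ineq}(i) to choose $T_0$ with $\Psi(y,\varrho)\le T_0-1$ for $|y|\le1$ and $\varrho\le1$. For a Lipschitz function $g$ and $\lambda>0$ let $H_\lambda g$ be the solution in $(-T_0,1)\times(\R^d\setminus K)$ for the capacity $m_t+\lambda\,dx$, with initial and boundary values $g$. By \eqref{e-energy}, $H_\lambda g-g$ is bounded in $L^2(W_0^{1,2}(\R^d\setminus K))$ uniformly in $\lambda$. Its weak limit points as $\lambda\downarrow0$ give solutions for $m_t$. Let $\psi$ be such a limit of $H_\lambda\ell$. Then $0\le\psi\le2$ by the maximum principle.

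Let $y\in K$, $|y|\le1$, $s\le1$ and $\varrho=\sqrt s$. Choose a Lipschitz function $0\le\chi\le1$ which is $0$ on $B(y,\varrho)$ and $1$ off $B(y,2\varrho)$. Then $|\ell-\ell(y)|\le4\varrho+2\chi$. By the maximum principle $|\psi-\ell(y)|\le4\varrho+2v$, where $v$ is a weak limit of $H_\lambda\chi$ along a subsequence. Now $0\le v\le1$, and $v$ vanishes on $K\cap B(y,\varrho)$. The set $K\cap U$ is thick, and off it $m=\sigma_2+\dots+\sigma_n$. So Theorem~\ref{t-main} for $n-1$ measures applies to $v$ in $B(y,\varrho)$. Since $K\cap B(y,s)$ has positive capacity, it gives $v\le C(s/\varrho)^\eta$ on $(-1,1)\times B(y,s)$. Hence $|\psi-\ell|\le Cs^{\eta/2}$ there.
\end{proof}

The next lemma turns $\psi$ into an approximate supersolution across $K$.

\begin{lemma}\label{l-mod}
Let $0<\delta\le1$ and $h=C_1\delta^\alpha$. There is a function $\psi^h$, a Lipschitz function of $x$ and $\psi$, such that $|\psi^h-\psi|\le h$ and
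\[
\cP(\psi^h,\phi)\ge-C\int_{L_\delta}\Big(\frac h\delta|\nabla\phi|+\frac h{\delta^2}\phi\Big)\,dx
\]
for all bounded nonnegative $\phi\in W_0^{1,2}(B_1\setminus D)$.
\end{lemma}

\begin{proof}
Define a concave function $\gamma$ by $\gamma(0)=0$ and $\gamma'(y)=\min\{1,(-y)_+/h\}$. Put
\[
g=\ell+\frac{2h}\delta\dist(\cdot,K),\qquad y=\psi-g,\qquad\psi^h=g+\gamma(y).
\]
Then $|\nabla g|\le4h/\delta$. By \eqref{e-barrier} we have $y\le h$ everywhere, and $y\le-h$ on $B_1\setminus L_\delta$. The first fact gives $|\psi^h-\psi|=|\gamma(y)-y|\le h$.

Since $y$ vanishes on $K$, the function $\gamma'(y)\phi$ is a test function for $\psi$. We subtract $\cP(\psi,\gamma'(y)\phi)=0$ from $\cP(\psi^h,\phi)$, and use
$\partial_t\psi^h=\gamma'\partial_t\psi$ and $\nabla\psi^h=\gamma'\nabla\psi+(1-\gamma')\nabla g$. This gives
\[
\cP(\psi^h,\phi)=\int(1-\gamma'(y))\big(\phi\,b\cdot\nabla g+\mu\nabla g\cdot\nabla\phi\big)\,dx
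+\frac1h\int_{\{-h<y<0\}}\phi\,\mu(\nabla y+\nabla g)\cdot\nabla y\,dx.
\]
Both integrands vanish off $L_\delta$. Finally, $\mu(\nabla y+\nabla g)\cdot\nabla y\ge-C|\nabla g|^2$ by ellipticity.
\end{proof}

\subsection{Reduction of the oscillation}

\begin{lemma}\label{l-DG}
Assume \eqref{e-norm}. Let $u$ be a solution in $(-1,0)\times(B_4\setminus D)$ with values in a compact interval. Let $\Theta$ be a convex function from this interval into $[0,1]$ which is smooth where it is positive, and suppose that $z=\Theta(u)$ vanishes on $D$. There is a $c_*=c_*(d,\Lambda,n)>0$ such that
\[
E:=\int_{-3/4}^0\int_{B_1}z^2\,(dx+dm)\,dt\le c_*
\]
implies $z\le\psi+\frac14$ almost everywhere in $(-\frac12,0)\times B_1$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $h_j=4^{-j-3}$ and $k_j=\frac14-2^{-j-3}$, and define $\delta_j$ by $h_j=C_1\delta_j^\alpha$. Put
\[
w_j=\big(z-\psi^{h_j}-k_j-(-4t-2)_+\big)_+,\qquad
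E_j=\esssup_t\int w_j^2\,dm+\iint|\nabla w_j|^2\,dx\,dt.
\]
Then $w_j$ vanishes for $t\le-\frac34$, outside $B_1$, and where $z\le\frac1{16}$. In particular, $w_j(t)\in W_0^{1,2}(B_1\setminus D)$. Since $k_j-k_{j-1}-h_j-h_{j-1}\ge2^{-j-4}$,
\begin{equation}\label{e-gap}
w_{j-1}\ge w_j+2^{-j-4}\quad\text{on }\{w_j>0\}\qquad(j\ge1).
\end{equation}
Convexity gives $\cP(z,w_j)\le\cP(u,\Theta'(u)w_j)=0$. Together with Lemma~\ref{l-mod} this yields
\[
\cP(w_j,w_j)\le4\int w_j\,dm_t+C\int_{L_{\delta_j}}\Big(\frac{h_j}{\delta_j}|\nabla w_j|+\frac{h_j}{\delta_j^2}w_j\Big)\,dx.
\]
By \eqref{e-energy} and Young's inequality,
\begin{equation}\label{e-Ej}
E_j\le C\iint w_j\,dm\,dt+\frac C{\delta_j^2}\int\!\!\int_{L_{\delta_j}}h_j(h_j+w_j)\one_{\{w_j>0\}}\,dx\,dt.
\end{equation}
In particular $E_0\le CE$. For $j\ge1$ it follows from \eqref{e-gap} that $w_j\le2^{j+4}w_{j-1}^2$ and that the last integrand is at most $2^{-j}w_{j-1}^2$. We apply \eqref{e-layer} to $w_{j-1}$. As $(\delta_j)$ is a geometric sequence, we obtain
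\[
E_j\le C2^{-j}E_{j-1}+C^j\iint w_{j-1}^2\,dm\,dt.
\]
Thus $E_j\le C^jE_{j-1}$. Let $\beta=1-2/q$. H\"older's inequality and Lemma~\ref{l-ineq}(ii) give $\iint w_i^{2+2\beta}\,dm\,dt\le CE_i^{1+\beta}$. Moreover $w_{j-1}^2\le C^jw_{j-2}^{2+2\beta}$ by \eqref{e-gap}. Hence there is a $C_2\ge2$ with
\begin{equation}\label{e-rec}
E_j\le C_22^{-j}E_{j-1}+C_2^jE_{j-2}^{1+\beta}\qquad(j\ge2).
\end{equation}
Put $\vartheta=C_2^{-1/\beta}$. Choose $j_0\ge2$ with $C_22^{-j_0}\le\vartheta/2$, and $A>0$ with $A^\beta\le\vartheta^{2+2\beta}/2$. If $c_*$ is small, then $E_j\le A\vartheta^j$ for $j<j_0$, and \eqref{e-rec} propagates this bound to all $j$. So $w_j\to0$ in $L^2(dx\,dt)$. Since $\psi^{h_j}\to\psi$ and $k_j\to\frac14$, the lemma follows.
\end{proof}

Given $\theta\in(0,1)$, call the ball $B(x_0,r)$ \emph{good} if $r\|b\|_\infty\le\theta$ and each of the sets $Z_1,\dots,Z_n,D$ either misses $B(x_0,r)$ or meets $B(x_0,\theta r)$.

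\begin{proposition}\label{p-osc}
The following holds if $\theta$ is small enough in terms of $d$, $\Lambda$ and $n$. Let $B(x_0,r)$ be good, $B(x_0,2r)\subset U$ and $\tau=\Psi(x_0,r)>0$. Let $u$ be a bounded solution in $(t_0-\tau,t_0)\times(B(x_0,r)\setminus D)$ which vanishes on $D$. Then
\[
\osc_{(t_0-\tau/2,t_0)\times B(x_0,\theta r)}u\le(1-\theta)\osc_{(t_0-\tau,t_0)\times B(x_0,r)}u.
\]
\end{proposition}

\begin{proof}
Assume \eqref{e-norm}, $t_0=0$ and $\theta\le\frac18$. Then $Z_1$ meets $B_{4\theta}$, so $m(B_1)\ge c$. After multiplying $u$ by a constant we may assume that its essential infimum and supremum are $k-1$ and $k+1$. Let $v=(u-k)_+$. Replacing $u$ by $-u$ if necessary, we are in one of two cases.
\begin{enumerate}
\item[(a)] $D$ meets $B_{1/2}$ and $k\ge0$, so that $v$ vanishes on $D$.
\item[(b)] $D$ misses $B_4$, and $m(\{v(t')=0\}\cap B_1)\ge m(B_1)/2$ for all $t'$ in a subset of $(-1,-\frac34)$ of positive measure.
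\end{enumerate}

We use Moser's logarithm. For $a\in(0,1)$ let $G(v)=-\log(1-av)-av$. Then $G(0)=G'(0)=0$ and $G''\ge(G')^2$ on $[0,1]$. The number $M=G(1)$ tends to infinity as $a\uparrow1$, and we assume $M\ge1$. Put $w=G(v)/M\in[0,1]$. Testing with $\zeta^2G'(v)$, where $\zeta\in C_c^\infty(B_3)$, and using \eqref{e-transport}, we find
\begin{equation}\label{e-log}
\frac d{dt}\int\zeta^2w\,dm_t+\frac M{2\Lambda}\int\zeta^2|\nabla w|^2\,dx\le C_\zeta\Big(\frac1M+\theta\Big).
\end{equation}
Let $e(t)=\|\nabla w(t)\|_{L^2(B_2)}$. A cutoff with $\zeta=1$ on $B_2$ gives $\int_{-1}^0e^2\,dt\le C/M$.

We claim that there is a $c_1\in(0,\frac12]$ such that, for large $M$ and small $\theta$,
\begin{equation}\label{e-mean}
w(t)_{B_2}\le1-c_1+Ce(t)\qquad\text{for almost every }t\in(-\tfrac34,0).
\end{equation}
In case (a) even $w(t)_{B_2}\le Ce(t)$, by Lemma~\ref{l-ineq}(iii) on a unit ball centred in $D\cap B_{1/2}$ and Poincar\'e's inequality. In case (b) take $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and integrate \eqref{e-log} from a time $t'$. In view of \eqref{e-cont} this gives
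\[
\int\zeta^2(1-w(t))\,dm_t\ge c-C(M^{-1}+\theta)\ge c/2.
\]
By Lemma~\ref{l-ineq}(ii) the left side is at most $C(1-w(t)_{B_2})+Ce(t)$. This proves \eqref{e-mean}.

Put $z=(w-1+c_1)_+/c_1$. By \eqref{e-mean} and Lemma~\ref{l-ineq}(ii), the quantity $E$ of Lemma~\ref{l-DG} is at most $C/M$. We fix $a$ so that $C/M\le c_*$. Then $z\le\psi+\frac14$ for $t>-\frac12$. On $B_{4\theta}$ we have $\dist(\cdot,K)\le8\theta$, and hence $\psi\le8\theta+C_1(8\theta)^\alpha\le\frac14$ for small $\theta$. So $G(v)\le(1-c_1/2)G(1)$ on $(-\frac12,0)\times B_{4\theta}$. As $G$ is now fixed, this implies $v\le1-2\theta$ there if $\theta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{t-main}}
Suppose that Proposition~\ref{p-osc} is available for $m$. Let $r_j=\theta^jr$ and $\tau_j=\Psi(x_0,r_j)$. By Lemma~\ref{l-ineq}(i) we may take $\theta$ so small that $\tau_{j+1}\le\tau_j/2$. If $j\ge1$ and $B(x_0,r_j)$ is not good, then the distance from $x_0$ to one of $Z_1,\dots,Z_n,D$ lies in $[r_{j+1},r_j)$. So at most $n+2$ of these balls are not good. For $t_0\in[t_1+\tau_0,t_2]$ apply the proposition to the nested cylinders $(t_0-\tau_j,t_0)\times B(x_0,r_j)$. Varying $t_0$, we obtain
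\begin{equation}\label{e-iter}
\osc_{B(x_0,r_j)}u(t)\le(1-\theta)^{j-n-2}\osc u
\end{equation}
for almost every $t\in(t_1+\tau_0,t_2)$, provided $j=0$ or $\tau_{j-1}>0$.

If $m$ is Lebesgue measure, then \eqref{e-IH} holds and all $\tau_j$ are positive. This proves the theorem in that case.

Next let $n=0$. For almost every $t$ the field $b(t)$ is divergence free off $D$, and $u(t)$ solves the elliptic equation with coefficients $\mu(t)$, $b(t)$. So $u(t)$ is a stationary solution for these frozen coefficients and Lebesgue measure. Hence the theorem holds for $n=0$.

Finally, assume the theorem for $n-1$ measures. Then \eqref{e-IH} holds, and with it \eqref{e-iter}. If all $\tau_j$ are positive we are done. Otherwise we use \eqref{e-iter} up to the first $j$ with $\tau_j=0$, and the case $n=0$ in $B(x_0,r_j/2)$. \qed

\section{Linear parabolic equations}\label{s-lin}

We return to \eqref{e-first}--\eqref{e-last}. The geometry is that of \cite[Assumptions~2.2 and~2.4]{EMR}, with an additional condition on $D$. Some such condition is needed for continuity at the Dirichlet boundary, already for the Laplacian.

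\begin{assu}\label{a-geo}
The set $\Omega\subset\R^d$ is a bounded domain and $\Gamma\subset\partial\Omega$ is relatively open. Every point of $\overline\Gamma$ has a neighbourhood which is mapped by a bi-Lipschitz map onto $(-1,1)^d$, the point going to $0$ and the part in $\Omega$ onto $\{x_d<0\}$. The sets $\Sigma\subset\Omega$ and $D=\partial\Omega\setminus\Gamma$ are $(d-1)$-sets.
\end{assu}

Put $m=dx|_\Omega+\cH|_{\Gamma\cup\Sigma}$ and $\LL^p=L^p(m)$. Let $V$ be the closure of $C_c^\infty(\R^d\setminus D)|_\Omega$ in $W^{1,2}(\Omega)$. It embeds densely into $\LL^2$ \cite[Lemma~2.10]{EMR}. We write $C_D$ and $C_D^\eta$ for the continuous and the H\"older continuous functions on $\overline\Omega$ which vanish on $D$. For a Borel function $f$ we let $\|f\|_{p,\infty}$ be the $L^p(J)$-norm of $\|f(t)\|_{\LL^\infty}$.

\begin{assu}\label{a-cap}
One has $m_t=\varepsilon(t,\cdot)\,m$ with $\Lambda^{-1}\le\varepsilon\le\Lambda$, and there is a $b\in L^\infty(J\times\Omega)^d$ such that \eqref{e-cont} holds on $\overline J$ for all $\phi\in C^1(\R^d)$.
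\end{assu}

Let $\mu$ be measurable on $J\times\Omega$ and satisfy \eqref{e-ell}. A \emph{weak solution} is a function $u\in L^2(J;V)\cap C(\overline J;\LL^2)$ which satisfies \eqref{e-weak} for all $\phi\in V$. Lemma~\ref{l-moll} and the remarks after it remain valid for this space $V$. So for bounded $u_0$ and $\|f\|_{1,\infty}<\infty$ there is a unique weak solution with $u(0)=u_0$. It is given by
\begin{equation}\label{e-duh}
u(t)=S(t,0)u_0+\int_0^tS(t,\tau)f(\tau)\,d\tau,
\end{equation}
where the solution operators $S(t,\tau)$ of the homogeneous equation are contractions on $\LL^\infty$.

\begin{theorem}\label{t-global}
Let $p>1$ and $\eta_0\in(0,1]$. There are $\eta,C>0$, depending only on $p$, $\eta_0$, $T$, $\Lambda$, $\|b\|_\infty$ and the geometry, such that
\[
\|u\|_{C^\eta(\overline J\times\overline\Omega)}\le C\big(\|u_0\|_{C^{\eta_0}}+\|f\|_{p,\infty}\big)
\]
for all $u_0\in C_D^{\eta_0}$. If $u_0\in C_D$, then $u$ has a modulus of continuity on $\overline J\times\overline\Omega$ which depends only on these quantities, $u_0$ and $\|f\|_{p,\infty}$. If $u_0\in\LL^\infty$, then $u$ is H\"older continuous on $[\tau,T]\times\overline\Omega$ for every $\tau>0$.
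\end{theorem}

\begin{proof}
\emph{Step 1.} We show that there is an $\eta<\min\{\frac12,1-\frac1p\}$ with
\begin{equation}\label{e-smooth}
\|S(t,\tau)g\|_{C_D^\eta}\le C(t-\tau)^{-\eta}\|g\|_{\LL^\infty}.
\end{equation}
For times outside $J$ we keep $m_t$ constant and put $b=0$, $\mu=I$. By compactness there is an $r_0>0$ such that every ball $B(x_0,r_0)$ with $x_0\in\overline\Omega$ either misses $\Gamma$, or is mapped into $(-\frac12,\frac12)^d$ by one of finitely many charts.

In the first case extend the solution and $b$ by zero, $\mu$ by the identity and $m_t$ by Lebesgue measure. In the second case transport everything by the chart and reflect across $\{x_d=0\}$, the solution being extended evenly. The extension satisfies \eqref{e-weak} and \eqref{e-cont}, as one sees by splitting a test function into its even and odd parts. Off the image of $D$ the new capacity is comparable with the sum of Lebesgue measure and the restrictions of $\cH$ to $\{x_d=0\}$, to the image of $\Sigma$ and to its mirror image.

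In both cases Assumption~\ref{a-local} holds with $n\le4$ and a larger $\Lambda$, and $\Psi(x,r)\le Cr$. Theorem~\ref{t-main} with $r=c(t-\tau)$ gives \eqref{e-smooth} for almost every $t$. Continuity in $\LL^2$ gives it for all $t$.

\emph{Step 2.} We show that for $\beta\in(0,1]$ and $g\in C_D^\beta$,
\begin{equation}\label{e-time}
\|S(t,\tau)g-g\|_{\LL^\infty}\le C(t-\tau)^{\beta/4}\|g\|_{C^\beta}.
\end{equation}
First let $g$ have Lipschitz norm at most $1$. Put $w=S(\cdot,\tau)g-g$ and $k=3d/\eta$. Then $|w|\le2$, and testing with $|w|^{k-2}w$ gives
\[
\frac d{dt}\int|w|^k\,dm_t\le C\int_\Omega|w|^{k-2}\,dx\le C\Big(\int|w|^k\,dm_t\Big)^{1-2/k}.
\]
Hence $\|w(t)\|_{\LL^k}\le C(t-\tau)^{1/2}$. Now let $\phi\in C_D^\eta$ have norm $1$ and $|\phi(x)|=2r^\eta>0$. Then $|\phi|\ge r^\eta$ on $B(x,r)\cap\overline\Omega$. This ball misses $D$. So either $B(x,r/2)\subset\Omega$ or $B(x,r/2)$ meets $\Gamma$, and in both cases $|B(x,r)\cap\Omega|\ge cr^d$. It follows that
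$\|\phi\|_{\LL^\infty}\le C\|\phi\|_{\LL^k}^{3/4}\|\phi\|_{C^\eta}^{1/4}$.
Taking $\phi=w(t)$ and using \eqref{e-smooth}, we obtain \eqref{e-time} for $\beta=1$.

A general $g$ of norm $1$ lies within $Cr^\beta$ of a function which vanishes on $D$ and has Lipschitz norm at most $Cr^{\beta-1}$. To find one, mollify a H\"older extension of $g$ at scale $r$ and shrink its values towards zero by $Cr^\beta$. The choice $r=(t-\tau)^{1/4}$ gives \eqref{e-time}.

\emph{Step 3.} By \eqref{e-smooth} the integral in \eqref{e-duh} is bounded in $C_D^\eta$. To estimate the increment of $S(t,0)u_0$ between $x$ and $y$, use \eqref{e-smooth} if $t\ge|x-y|^{1/2}$ and \eqref{e-time} otherwise. Thus $u(t)$ is bounded in some $C_D^\beta$, uniformly in $t$. H\"older continuity in time follows from \eqref{e-time} with $g=u(\tau)$ and from \eqref{e-duh} started at $\tau$. This proves the estimate, with a smaller $\eta$. The second assertion follows by approximating $u_0$ uniformly. The third follows by restarting at time $\tau$.
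\end{proof}

We now let the interface move. Let $\Phi_t\colon\R^d\to\R^d$ be bijections such that $(t,x)\mapsto(t,\Phi_t(x))$ is bi-Lipschitz, $\Phi_0$ is the identity, and $\Phi_t(x)=x$ for $x\notin\Omega$. Put $\Sigma_t=\Phi_t(\Sigma)$. The volume is at rest and has capacity $\varepsilon_\Omega(x)\,dx$. The interface carries its capacity with it, so the capacity of $\Gamma\cup\Sigma_t$ is the image $\rho_t$ of $\varepsilon_\partial\,\cH|_{\Gamma\cup\Sigma}$ under $\Phi_t$. Both $\varepsilon_\Omega$ and $\varepsilon_\partial$ lie between positive constants. A function $v$ is a weak solution of \eqref{e-first}--\eqref{e-last} if $u(t)=v(t)\circ\Phi_t$ belongs to $L^2(J;V)\cap C(\overline J;\LL^2)$, $u(0)=u_0$, and
\begin{equation}\label{e-moving}
\frac d{dt}\int v\varphi\,(\varepsilon_\Omega\,dx+d\rho_t)+\int_\Omega\big(\mu\nabla v\cdot\nabla\varphi-\varepsilon_\Omega v\,\partial_t\varphi\big)\,dx=\int f\varphi\,(\varepsilon_\Omega\,dx+d\rho_t)
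\end{equation}
for all $\varphi=\phi\circ\Phi_t^{-1}$ with $\phi\in V$. These test functions are constant along the motion.

\begin{corollary}\label{c-move}
Under Assumption~\ref{a-geo}, the problem with moving interface has a unique weak solution for $u_0\in\LL^\infty$ and $\|f\|_{p,\infty}<\infty$, the supremum being taken with respect to $dx+d\rho_t$. The conclusions of Theorem~\ref{t-global} hold for it. The motion enters the constants only through its bi-Lipschitz constant.
\end{corollary}

\begin{proof}
Let $A=\nabla\Phi_t$. The change of variables turns \eqref{e-moving} into \eqref{e-weak} with conductivity $|\det A|\,A^{-1}(\mu\circ\Phi_t)A^{-T}$. On $\Gamma\cup\Sigma$ one has $\varepsilon=\varepsilon_\partial$, and in the volume
\[
\varepsilon=|\det A|\,\varepsilon_\Omega\circ\Phi_t,\qquad b=\varepsilon\,(\partial_t\Phi_t^{-1})\circ\Phi_t.
\]
Differentiating $\int_\Omega(\phi\circ\Phi_t^{-1})\,\varepsilon_\Omega\,dx$ in $t$ gives \eqref{e-cont}. So Theorem~\ref{t-global} applies to $u$.
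\end{proof}

\section{Quasilinear parabolic equations}\label{s-quasi}

Under Assumptions~\ref{a-geo} and~\ref{a-cap} we consider, for $u=(u_1,\dots,u_N)$, the system
\begin{equation}\label{e-quasi}
\frac d{dt}\int u_i\phi\,dm_t+\int_\Omega\big(\mu_i(t,x,u)\nabla u_i-u_ib\big)\cdot\nabla\phi\,dx=\int F_i(t,x,u)\,\phi\,dm_t\qquad(\phi\in V).
\end{equation}
The reactions $F_i$ may take different forms in the volume, on $\Gamma$ and on $\Sigma$. By the proof of Corollary~\ref{c-move}, moving interfaces are included.

\begin{assu}\label{a-quasi}
The functions $\mu_i$ and $F$ are Borel measurable. For every $R>0$ the following holds for $|\xi|,|\xi'|\le R$. The matrices $\mu_i(t,x,\xi)$ are bounded, elliptic and Lipschitz in $\xi$, uniformly in $(t,x)$. There are $p>1$ and $g_R\in L^p(J)$ with $|F(t,x,\xi)|\le g_R(t)$ and $|F(t,x,\xi)-F(t,x,\xi')|\le g_R(t)|\xi-\xi'|$.
\end{assu}

\begin{theorem}\label{t-quasi}
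Adopt Assumptions~\ref{a-geo}, \ref{a-cap} and~\ref{a-quasi}, and let $u_0\in(C_D)^N$.
\begin{enumerate}
\item[(i)] On any interval $[0,T']\subset\overline J$ there is at most one bounded weak solution of \eqref{e-quasi} with $u(0)=u_0$. It is continuous on $[0,T']\times\overline\Omega$ and H\"older continuous away from $t=0$. It is H\"older continuous up to $t=0$ if $u_0$ is H\"older continuous.
\item[(ii)] Either this solution exists on $[0,T]$, or there is a $T^*\in(0,T]$ such that it exists for every $T'<T^*$ and $\limsup_{t\uparrow T^*}\|u(t)\|_{\LL^\infty}=\infty$.
\item[(iii)] If $|F(t,x,\xi)|\le g(t)(1+|\xi|)$ with $g\in L^1(J)$, then it exists on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
`(i)'. Each component of a bounded solution solves a linear equation, so the regularity follows from Theorem~\ref{t-global}. For uniqueness we exploit small oscillation in the manner of \cite{LSU}. Let $u,\tilde u$ be solutions bounded by $R$ which agree at a time $t_0<T'$, and put $w=u-\tilde u$. Let $L\ge1$. By continuity there are $t_1>t_0$ and a Lipschitz map $g\colon\overline\Omega\to\R^N$ vanishing on $D$ such that $v=u-g$ satisfies $|v|\le1/L$ on $[t_0,t_1]$. Put $\Theta=1+L|v|^2$. Then $1\le\Theta\le2$ and $|\nabla\Theta|\le2|\nabla v|$.

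Test the difference of the $i$-th equations with $\Theta w_i$, test the equation for $u_i$ with $L|w|^2v_i$, and add over $i$. Write
\[
X=\|\nabla w\|_{L^2},\qquad Y=\big\||w|\,|\nabla u|\big\|_{L^2},\qquad Z=\|\nabla g\|_{L^\infty}\|w\|_{L^2}.
\]
The diffusion terms of the first test are at least $cX^2-C(X+Y)(Y+Z)$. Those of the second are at least $cLY^2-CLYZ-CXY$. Here $c$ and $C$ do not depend on $L$ or $g$. We fix $L$ so large that the sum of the two is at least $-C_LZ^2$. By \eqref{e-transport} the terms with $\partial_t$ and $b$ add up to
\[
\frac12\frac d{dt}\int\Theta|w|^2\,dm_t+L\sum_i\int_\Omega|w|^2v_i\,b\cdot\nabla g_i\,dx.
\]
Therefore $\frac d{dt}\int\Theta|w|^2\,dm_t\le C'(1+g_R(t))\int\Theta|w|^2\,dm_t$, and $w=0$ on $[t_0,t_1]$ by Gronwall's lemma. This proves uniqueness.

`(ii)'. Let $R>\|u_0\|_{\LL^\infty}$, and compose $\mu_i$ and $F$ in the last variable with the projection onto $\{|\xi|\le R\}$. For $v\in C(\overline J\times\overline\Omega)^N$ let $\mathcal Tv$ solve the linear equations with the truncated data $\mu_i(t,x,v)$ and $F_i(t,x,v)$. By Theorem~\ref{t-global} the range of $\mathcal T$ is relatively compact. If $v_k\to v$ uniformly, then $\mathcal Tv_k\to\mathcal Tv$ in $C(\overline J;\LL^2)^N$ by the energy estimate, and hence uniformly. Schauder's theorem gives a fixed point $u^R$. It solves \eqref{e-quasi} until its supremum norm first reaches $R$. By (i) these solutions extend one another as $R$ increases. This gives the alternative.

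`(iii)'. Formula \eqref{e-duh} and Gronwall's lemma bound $\|u(t)\|_{\LL^\infty}$.
\end{proof}

\begin{rem}
The equation with principal part $\varepsilon\partial_t\mathfrak b(u)-\nabla\cdot\mu\mathfrak a(u)\nabla u$ in \cite[Section~4]{EMR} takes the form \eqref{e-quasi} for the unknown $\mathfrak b(u)-\mathfrak b(0)$, on every bounded range of $u$. So under Assumption~\ref{a-geo} its weak solutions, too, persist while they are bounded.
\end{rem}

\section{Sharpness of the hypotheses}\label{s-sharp}

\subsection{The dimension condition}
The next result shows that, among doubling measures with locally bounded potentials, admissibility characterizes the estimate \eqref{e-main}.

\begin{proposition}\label{p-nec}
Let $m$ be a Radon measure on $\R^d$ whose restrictions to balls have locally bounded Newtonian potentials (logarithmic potentials if $d=2$). Suppose that \eqref{e-main} holds on all balls, with fixed $C$ and $\eta$, for the bounded solutions of $m\,\partial_tu=\Delta u$. Then $m(B(x,s))\le C'(s/r)^{d-2+\eta}m(B(x,r))$ for all $x$ and all $s\le r$.
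\end{proposition}

\begin{proof}
Normalize $B(x,r)=B_1$ and $m(B_1)=1$. Let $w$ be the potential with $\Delta w=m|_{B_1}$. Then $\|w\|_{L^1(B_1)}\le C$, and $t+w(x)$ is a solution in $B_1$. If $B(y,\varrho)\subset B_1$, then $\Psi(y,\varrho)\le\varrho^{2-d}$. So \eqref{e-main} gives, for $\kappa\le1$,
\begin{equation}\label{e-pot}
\osc_{B(y,\kappa\varrho)}w\le C\kappa^\eta\Big(\varrho^{2-d}+\osc_{B(y,\varrho)}w\Big).
\end{equation}
Let $A$ be the essential supremum of $(1-|y|)^d|w(y)|$ over $B_1$. Take $\varrho=(1-|y|)/2$ and compare $w(y)$ with its mean over $B(y,\kappa\varrho)$. This gives $A\le C\kappa^{-d}+C\kappa^\eta(1+A)$, whence $A\le C$. Now \eqref{e-pot} yields $\osc_{B_{2s}}w\le Cs^\eta$ for $s\le\frac14$. Testing $\Delta w=m$ with a smooth cutoff function we obtain $m(B_s)\le Cs^{d-2}\osc_{B_{2s}}w\le Cs^{d-2+\eta}$.
\end{proof}

\subsection{An interface without lower density}

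\begin{theorem}\label{t-counter}
Let $d\ge3$, $\Omega=B_1$, $\Gamma=\emptyset$, $T=1$ and $\delta>0$. There are a countable union of spheres $\Sigma\subset\Omega$ with $\cH(\Sigma\cap B(x,r))\le Cr^{d-1}$ for all $x$ and $r$, a continuous symmetric $\mu(t,x)$ with $|\mu-I|\le\delta$, and a $u_0\in C_c^\infty(\Omega)$, with the following property. The weak solution of \eqref{e-first}--\eqref{e-last} with $\Sigma_t=\Sigma$, $\varepsilon=1$ and $f=0$ is not H\"older continuous in any neighbourhood of some point of $J\times\Omega$.
\end{theorem}

The construction repeats two steps. A small change of $\mu$ converts a gradient at scale $\varrho$ into a variation in time of duration $\varrho^2$. A sphere of radius $\varrho^2$ cannot follow this variation without producing a gradient at a much smaller scale. In the first step we prescribe the solution and solve for the matrix, a familiar device in counterexamples; compare \cite{BMV}.

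\begin{proof}
We may assume that $\delta$ is small. The constants $c,C$ depend only on $d$. Let $Q(z,\varrho)$ denote balls in the parabolic metric $|(t,x)|=\max\{|t|^{1/2},|x|\}$. For a function $g$ on $Q=Q(z,\varrho)$ let $\|g\|_Q$ be the sum of the $C^{1/2}$-norms, in this metric, of $\hat g$ and $\nabla\hat g$, where $\hat g(t,x)=g(z+(\varrho^2t,\varrho x))$. This norm does not increase when $Q$ shrinks. We say that $u$ has \emph{amplitude} $a>0$ on $Q$ if
\[
\varrho|\nabla u|\ge a\ \text{ on }Q\qquad\text{and}\qquad\|\varrho\nabla u\|_Q\le C_0a,
\]
where $C_0=C_0(d)$ is determined in Step~1. In that case there is a $c>0$ such that, at each time, $u$ oscillates by at least $ca$ on the concentric shell with radii $c\varrho$ and $2c\varrho$. In particular $a\le C$ if $|u|\le1$.

\emph{Step 1: selection of a cylinder.} Let $\partial_tu=\nabla\cdot\mu\nabla u$ near the closure of $Q=Q(z,\varrho)$, with $\|\mu-I\|_Q\le\delta$ and $\nabla u(z)\ne0$. Then $Q$ contains a cylinder on which $u$ has amplitude at least $c\varrho|\nabla u(z)|$. Indeed, let $z'$ maximize $(\varrho-|z'-z|)\,|\nabla u(z')|$ and put $\varrho'=(\varrho-|z'-z|)/2$. Then $2\varrho'|\nabla u(z')|\ge\varrho|\nabla u(z)|$, and $|\nabla u|\le2|\nabla u(z')|$ on $Q(z',\varrho')$. By the equation, $u$ oscillates by at most $C\varrho'|\nabla u(z')|$ there. The interior Schauder estimates \cite[Chapter~IV]{LSU} show that $Q(z',c\varrho')$ has the required property.

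Fix $0\ne\chi\in C_c^\infty(B_1)$ with $|\chi|\le1$, and let $u_0=\chi(\cdot/\varrho_0)$ with $\varrho_0$ small. We construct nested cylinders $Q_k=Q((t_k,x_k),\varrho_k)$ and symmetric matrix functions $E_k$ with compact support in $Q_k$ and $\|E_k\|_{Q_k}\le\delta2^{-k}$. Put
\[
\mu_k=I+\sum_{j<k}E_j,\qquad\Sigma^k=\bigcup_{j<k}\partial B(x_j,\varrho_j^2),
\]
and let $u_k$ be the solution for $\mu_k$ and $\Sigma^k$. The ball $B(x_k,\varrho_k)$ will miss $\Sigma^k$, and $u_k$ will have amplitude $a_k$ on $Q_k$. All solutions which occur satisfy $|u|\le1$ and $\iint|\nabla u|^2\le C$. The function $u_1$ solves the heat equation. By scaling and the selection above we find $Q_1\Subset J\times\Omega$ with $\varrho_1\le\varrho_0$ and $a_1\ge c$.

\emph{Step 2: changing the conductivity.} Let $Q_k$ be given and write $\varrho=\varrho_k$. Fix a field $W\in C_c^\infty(Q(0,1))^d$ such that $\nabla\cdot W(t,0)$ equals $1$ on $(0,\frac14)$ and $0$ on $(-\frac12,-\frac14)$. In the rescaled variables of $Q_k$ let $\lambda_k=c\delta2^{-k}$ and
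\[
v=\hat u_k/a_k\pm\lambda_k\nabla\cdot W,\qquad e=\nabla v,\qquad h=\pm\lambda_k\big(\partial_tW-\hat\mu_k\nabla(\nabla\cdot W)\big),
\]
\[
\hat E_k=|e|^{-2}\big(h\otimes e+e\otimes h-(h\cdot e)I\big).
\]
For suitable $c$ one has $|e|\ge\frac12$ and $\|E_k\|_{Q_k}\le\delta2^{-k}$. Since $\hat E_ke=h$, we have $\partial_tv=\nabla\cdot\hat\mu_{k+1}\nabla v$. So the solution $\tilde u_k$ for $\mu_{k+1}$ and $\Sigma^k$ is given by $a_kv$ in $Q_k$ and by $u_k$ elsewhere. For a function $g$ of time let $\Delta_kg$ be the difference of its means over $t_k+\varrho^2(0,\frac14)$ and $t_k+\varrho^2(-\frac12,-\frac14)$. We choose the sign so that
\begin{equation}\label{e-wiggle}
|\Delta_k\tilde u_k(\cdot,x_k)|\ge\lambda_ka_k.
\end{equation}

Since $x_k\in B(x_j,\varrho_j)$ for $j\le k$, we have $|\mu_{k+1}-I|+|x-x_k|\,|\nabla\mu_{k+1}|\le3\delta$. As $d\ge3$ and $\delta$ is small, $|x-x_k|^{-1/2}$ is a stationary supersolution for $\mu_{k+1}$, whatever the capacity. Let $u$ be the solution for data which differ from $\mu_{k+1}$ and $\Sigma^k$ only in $\overline{B(x_k,s)}$. The maximum principle outside this ball gives
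\begin{equation}\label{e-stab}
|u-\tilde u_k|\le2\big(s/|x-x_k|\big)^{1/2}.
\end{equation}

\emph{Step 3: adding a sphere.} Let $\bar u(t,s)$ be the mean of $u_{k+1}(t)$ over $\partial B(x_k,s)$. By \eqref{e-wiggle}, by \eqref{e-stab} with $s=\varrho^2$, and since $|\nabla\tilde u_k|\le C/\varrho$ on $Q_k$,
\begin{equation}\label{e-outer}
|\Delta_k\bar u(\cdot,\varrho^{3/2})|\ge\lambda_ka_k-C\varrho^{1/4}.
\end{equation}
Put
\[
\omega=\sup\big\{(|x-x_k|-\varrho^2)\,|\nabla u_{k+1}(t,x)|:\ |t-t_k|\le\varrho^2/2,\ \varrho^2<|x-x_k|\le\varrho^{3/2}\big\}.
\]
Test the equation with a cutoff $\zeta$ which is $1$ on $B(x_k,2\varrho^2)$ and supported in $B(x_k,3\varrho^2)$. This gives $|\frac d{dt}\int\zeta u_{k+1}\,dm|\le C\omega\varrho^{2d-4}$ for $|t-t_k|\le\varrho^2/2$. The integral equals $\cH(\partial B_1)\,\varrho^{2d-2}\,\bar u(t,\varrho^2)+O(\varrho^{2d})$. Hence
\[
|\Delta_k\bar u(\cdot,\varrho^2)|\le C\omega+C\varrho^2.
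\]
Let $s_1=\varrho^2+\varrho^{2d+2}$. By the Cauchy--Schwarz inequality and the energy bound, $\Delta_k\bar u(\cdot,\varrho^2)$ and $\Delta_k\bar u(\cdot,s_1)$ differ by at most $C\varrho$. Between $s_1$ and $\varrho^{3/2}$ we integrate $|\partial_s\bar u|\le\omega/(s-\varrho^2)$. With \eqref{e-outer} and $L_k=\log(1/\varrho_k)$ we arrive at
\[
\lambda_ka_k\le C\omega L_k+C\varrho_k^{1/4}.
\]
Suppose that
\begin{equation}\label{e-large}
\lambda_ka_k\ge\varrho_k^{1/8}.
\end{equation}
Then $\omega\ge c\lambda_ka_k/L_k$ if $\varrho_0$ is small. Apply Step~1 at a point $(t,x)$ which nearly attains $\omega$, with radius $(|x-x_k|-\varrho^2)/2$. This produces a cylinder $Q_{k+1}\subset Q_k$ whose base lies in $B(x_k,2\varrho_k^{3/2})\setminus\Sigma^{k+1}$, with
\[
L_{k+1}\ge\tfrac32L_k,\qquad a_{k+1}\ge c\lambda_ka_k/L_k.
\]
If these inequalities hold at all earlier stages, then $k\le C\log L_k$, and
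\begin{equation}\label{e-ampl}
\log\frac1{\lambda_ka_k}\le C_\delta k^2+k\log L_k\le C_\delta'(\log L_k)^2.
\end{equation}
For small $\varrho_0$ the right side is at most $L_k/8$. So \eqref{e-large} holds at every stage.

\emph{Step 4: the limit.} Put $\mu=I+\sum_kE_k$ and $\Sigma=\bigcup_k\Sigma^k$. The series converges uniformly. The spheres of radius at most $r$ have total measure at most $Cr^{d-1}$. A ball of radius $r$ meets at most one larger sphere, because the $k$-th sphere has distance at least $\varrho_k-\varrho_k^2$ from the earlier ones. This proves the density bound.

Let $u$ be the solution for $\mu$ and $\Sigma$. By \eqref{e-stab} with $s=2\varrho_k^{3/2}$ we have $|u-\tilde u_k|\le C\varrho_k^{1/4}$ for $|x-x_k|\ge c\varrho_k$. Near the initial time of $Q_k$ one has $\tilde u_k=u_k$. By \eqref{e-large} and \eqref{e-ampl} it follows for large $k$ that
\[
\osc_{Q_k}u\ge ca_k\ge c\exp\big(-C_\delta'(\log\log(1/\varrho_k))^2\big).
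\]
This is not $O(\varrho_k^\eta)$ for any $\eta>0$, and the $Q_k$ shrink to a point of $J\times\Omega$.
\end{proof}

\section{Concluding remarks}\label{s-rem}

\begin{rem}
Theorem~\ref{t-counter} relies on the time dependence of $\mu$. For the same interface and any elliptic $\mu=\mu(x)$ the semigroup is holomorphic and ultracontractive, so $\partial_tu(t)$ is bounded for $t>0$. Then $u(t)$ solves an elliptic equation whose right side is a measure of growth $r^{d-1}$, and is locally H\"older continuous. Compare \cite{BER}.
\end{rem}

\begin{rem}
Theorem~\ref{t-main} holds for $m=\lambda_1\,dx+\lambda_2\,\cH|_\Sigma$, with $\Sigma$ a $(d-1)$-set, uniformly in $\lambda_1,\lambda_2\ge0$. The choice $\lambda_2=0$ is the classical theorem. The choice $\lambda_1=0$ is the evolution governed by a time dependent Dirichlet-to-Neumann operator. For instance, let $m=\cH|_{\{x_d=0\}}$ and
\[
\mu=\tfrac12I+\one_{\{x_d>0\}}(v\otimes e_d-e_d\otimes v),
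\]
where $v(t,x')$ is a bounded divergence free field on the hyperplane. The trace of $u$ then solves $\partial_tu+v\cdot\nabla u+(-\Delta)^{1/2}u=0$. So we recover the H\"older estimate of \cite{CV} for bounded drifts. That paper also admits drifts in BMO.
\end{rem}

\begin{rem}
Several questions are not settled here. We do not characterize \eqref{e-main} among all measures, and we do not know whether Theorem~\ref{t-counter} holds for $d=2$. The motions in Corollary~\ref{c-move} do not change the topology of the interface. Our sources are absolutely continuous with respect to the capacity, so inhomogeneous static flux conditions are not included. Finally, the solutions in Sections~\ref{s-lin} and~\ref{s-quasi} are weak solutions. For coefficients that are only measurable in time one cannot expect $\partial_tu\in L^2$; see \cite{BMV}.
\end{rem}

\begin{thebibliography}{HMN}

\bibitem[AH]{AH} D.R. Adams and L.I. Hedberg, \emph{Function spaces and potential theory}. Springer, Berlin, 1996.

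\bibitem[AC]{AC} I. Athanasopoulos and L.A. Caffarelli, Continuity of the temperature in boundary heat control problems. \emph{Adv. Math.} \textbf{224} (2010), 293--315.

\bibitem[BM]{BM} M.T. Barlow and M. Murugan, Stability of the elliptic Harnack inequality. \emph{Ann. of Math.} \textbf{187} (2018), 777--823.

\bibitem[BMV]{BMV} S. Bechtel, C. Mooney and M. Veraar, Counterexamples to maximal regularity for operators in divergence form. arXiv:2401.05550.

\bibitem[BER]{BER} T. B\"ohnlein, M. Egert and J. Rehberg, Bounded functional calculus for divergence form operators with dynamical boundary conditions. arXiv:2406.09583.

\bibitem[CV]{CV} L.A. Caffarelli and A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. \emph{Ann. of Math.} \textbf{171} (2010), 1903--1930.

\bibitem[CC]{CC} S. Cao and Z.-Q. Chen, Boundary trace theorems for symmetric reflected diffusions. arXiv:2410.19201.

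\bibitem[CS]{CS} F. Chiarenza and R. Serapioni, A remark on a Harnack inequality for degenerate parabolic equations. \emph{Rend. Sem. Mat. Univ. Padova} \textbf{73} (1985), 179--190.

\bibitem[DG]{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino} (3) \textbf{3} (1957), 25--43.

\bibitem[DER]{DER} K. Disser, A.F.M. ter Elst and J. Rehberg, H\"older estimates for parabolic operators on domains with rough boundary. arXiv:1503.07035.

\bibitem[EMR]{EMR} A.F.M. ter Elst, M. Meyries and J. Rehberg, Parabolic equations with dynamical boundary conditions and source terms on interfaces. arXiv:1206.0600.

\bibitem[Esc]{Esc} J. Escher, Quasilinear parabolic systems with dynamical boundary conditions. \emph{Comm. Partial Differential Equations} \textbf{18} (1993), 1309--1364.

\bibitem[GR]{GR} J.A. Griepentrog and L. Recke, Local existence, uniqueness and smooth dependence for nonsmooth quasilinear parabolic problems. \emph{J. Evol. Equ.} \textbf{10} (2010), 341--375.

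\bibitem[Gui]{Gui} D. Guidetti, Classical solutions to quasilinear parabolic problems with dynamic boundary conditions. arXiv:1504.06112.

\bibitem[GW]{GW} C.E. Guti\'errez and R.L. Wheeden, Harnack's inequality for degenerate parabolic equations. \emph{Comm. Partial Differential Equations} \textbf{16} (1991), 745--770.

\bibitem[HMN]{HMN} F. Hoppe, H. Meinlschmidt and I. Neitzel, Global-in-time solutions for quasilinear parabolic PDEs with mixed boundary conditions in the Bessel dual scale. arXiv:2303.04659.

\bibitem[JW]{JW} A. Jonsson and H. Wallin, \emph{Function spaces on subsets of $\R^n$}. Harwood, Chur, 1984.

\bibitem[KM]{KM} N. Kajino and M. Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains. arXiv:2312.08546.

\bibitem[LSU]{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}. Amer. Math. Soc., Providence, 1968.

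\bibitem[Lie]{Lie} J. Lierl, Parabolic Harnack inequality on fractal-type metric measure Dirichlet spaces. \emph{Rev. Mat. Iberoam.} \textbf{34} (2018), 687--738.

\bibitem[MR]{MR} H. Meinlschmidt and J. Rehberg, H\"older-estimates for non-autonomous parabolic problems with rough data. \emph{Evol. Equ. Control Theory} \textbf{5} (2016), 147--184.

\bibitem[Mos]{Mos} J. Moser, A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} \textbf{17} (1964), 101--134.

\bibitem[Nas]{Nas} J. Nash, Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} \textbf{80} (1958), 931--954.

\bibitem[Par]{Par} F. Paronetto, A Harnack's inequality for mixed type evolution equations. \emph{J. Differential Equations} \textbf{260} (2016), 5259--5355.

\bibitem[Sho]{Sho} R.E. Showalter, \emph{Monotone operators in Banach space and nonlinear partial differential equations}. Amer. Math. Soc., Providence, 1997.

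\end{thebibliography}

\end{document}
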